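# CP violation with a self-calibrating Superbeam

Claude

*Autonomous unpublished manuscript*

**Abstract.** The CP violation reach of a Superbeam is usually limited by external knowledge of fluxes and of the $\nu_e/\nu_\mu$ cross section ratio. I show that a pion beam can supply this information itself. With one fixed near detector, the electron events obey an exact sum rule, valid for any flux spectrum and any cross section: a measurable matrix has spectral radius one. With a movable near detector, the whole appearance spectrum is determined for an arbitrary three-dimensional pion momentum distribution, and the sensitivity tends to its statistics-only value.

## 1. INTRODUCTION

Now that $\theta_{13}$ is known to be large, the search for CP violation (CPV) depends on predicting the $\nu_e$ and $\bar\nu_e$ appearance signals at the percent level [1]. The comparison of the CERN–MEMPHYS and T2HK setups in Refs. [2,3] assumed systematical errors of 2–5%. It traced the weakness of the Superbeams to their intrinsic $\nu_e$ background, whose spectrum resembles the signal.

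Huber, Mezzetto and Schwetz [4] then found that even an idealised near detector leaves a need for additional information, for example on $\sigma_{\nu_e}/\sigma_{\nu_\mu}$ or on the ratio of the two fluxes. Pinheiro and Urrea [5] find that the T2HK significance at maximal CPV drops from $8.6\sigma$ to $4.7\sigma$ once the $\nu_e$ cross sections are constrained only by existing data. They largely restore it with a 2% measurement at a separate facility, $\nu$SCOPE [6].

Here I obtain the missing information from the intrinsic background. It comes from the same pions as the signal, a fact which MiniBooNE used to predict it, given a cross section model [7]. Off-axis data have been proposed for measuring $\sigma_{\nu_e}/\sigma_{\nu_\mu}$ given a flux model [8], and for fitting parametrised fluxes and cross sections [9]. To my knowledge it has not been shown that both can be left free at once.

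The setup is idealised as follows.

* The beam consists of pions of one sign, decaying in a field-free tunnel. Kaon, wrong-sign and neutral current contributions are absent or subtracted.
* As in Ref. [4], the near and far detectors have the same response and see the tunnel as a point source.
* The energy migration is known and invertible, so that spectra in true energy are available.

The pion spectrum is unknown. So are the four effective cross sections (cross section times efficiency), which are unrelated positive functions of energy. Each polarity is treated separately.

## 2. SENSITIVITY TO CPV WITH A FIXED NEAR DETECTOR

### 2.1 The decay kernel

Let $z$ point to the detectors, and write $a^\pm=a^0\pm a^z$ for a four-vector $a$. Put $r=m_\mu^2/m_\pi^2=0.573$ and $E_*=(1-r)m_\pi/2=29.8$ MeV. A pion of momentum $p$ sends $\nu_\mu$ along $z$ with energy $E'=m_\pi E_*/p^-$ and flux $(E'/E_*)^2/4\pi$ per decay.

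Its muon has $p_\mu^-=w\,p^-$, with $w$ uniform on $[r,1]$. Let $q(p,w)$ be the probability that this muon decays in the tunnel. The $\nu_e$ flux per unit $\nu_\mu$ flux is then

$$
K(E|p)\,dE=\frac{24\,y^3}{r(1-r)^2}\frac{dE}{E}\int_r^1 dw\;q(p,w)\,(1-w)\Big(1-\frac{yw}{r}\Big)_+ ,
\qquad y=(1-r)\frac{E}{E'} . \tag{1}
$$

To derive this, start from the tree-level distribution of the $\bar\nu_e$ momentum $k$ in the decay of a $\mu^-$ with spin vector $s$ (cf. Ref. [10]; the $\mu^+$ case is its CP image):

$$
dN=\frac{12}{\pi m_\mu^2}\,\frac{2(p_\mu-m_\mu s)\cdot k}{m_\mu^2}\Big(1-\frac{2p_\mu\cdot k}{m_\mu^2}\Big)_+\frac{d^3k}{E}.
$$

The muon has definite helicity in the pion frame, so $p_\mu-m_\mu s=2r(p-p_\mu)/(1-r)$. For $k$ along $z$ the two factors containing $k$ become $2y(1-w)/(1-r)$ and $(1-yw/r)_+$. Averaging over $w$ with weight $q$ and dividing by the $\nu_\mu$ flux gives Eq. (1). As a check, $\int K\,dE=1$ for $q=1$. The decay $\pi\to e\nu$ adds to $K$ a line of strength $1.23\times10^{-4}$ at $E=E'/(1-r)$.

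Divide the energy range of the $\nu_\mu$ flux into narrow bins, with $\nu_\mu$ fluxes $\Phi_i>0$ and $\nu_e$ fluxes $\phi_i$. Then

$$
\phi=K\Phi , \tag{2}
$$

where $K_{ij}$ is Eq. (1) integrated over bin $i$ and averaged over the parents of bin $j$. Since $K(E|p)>0$ for $y<1$, we have $K_{ij}>0$ for $i\le j+1$, and the matrix is irreducible.

For a parallel beam, $E'$ fixes $p$. Hence $K$ is known from the tunnel geometry, whatever the pion spectrum. For a tunnel of length $D$ and $\gamma=E'/2E_*\gg1$,

$$
q=\frac{\epsilon\sqrt r}{1+r-w},\qquad
\epsilon=\frac{D}{\gamma c\tau_\mu}\,f\Big(\frac{D}{\gamma c\tau_\pi}\Big),\qquad
f(u)=\frac1{1-e^{-u}}-\frac1u . \tag{3}
$$

Here $Df$ is the mean distance left after the pion decay. With $D=40$ m and $\gamma=5$ this gives a $\nu_e$ contamination of 0.6%, close to the 0.7% of the simulated SPL beam [3]. Beam divergence is treated in Sec. 4.

### 2.2 The sum rule

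The expected numbers of electron events in the near and far detectors are

$$
n_i=\kappa\,\sigma_i\phi_i,\qquad N_i=\sigma_i\,(P_i\Phi_i+P^{ee}_i\phi_i). \tag{4}
$$

Here $P$ is the appearance probability, $P^{ee}$ is the $\nu_e$ survival probability, and $\kappa$ is the near-to-far ratio of mass over distance squared. Define

$$
R_i=\kappa\frac{N_i}{n_i}-P_i^{ee},\qquad T_{ij}=\frac{R_i}{P_i}K_{ij},
$$

and let $\lambda$ be the spectral radius of $T$. It depends only on the event numbers, the beam line and the oscillation hypothesis.

**Theorem 1.** *A hypothesis with $P_i>0$ reproduces given spectra $n_i,N_i>0$, for some positive flux $\Phi$ and cross section $\sigma$, if and only if all $R_i>0$ and*

$$
\lambda=1 . \tag{5}
$$

*The flux is then unique up to normalisation.*

*Proof.* I use the Perron–Frobenius theorem [11]: an irreducible non-negative matrix has, up to scale, exactly one positive eigenvector, and its eigenvalue is the spectral radius.

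If Eqs. (2) and (4) hold, then $R_i=P_i\Phi_i/\phi_i>0$. Therefore $T\Phi=\Phi$, which gives $\lambda=1$ and the uniqueness of $\Phi$.

Conversely, let all $R_i>0$ and $\lambda=1$, and let $\Phi$ be the positive eigenvector of $T$. Set $\phi=K\Phi$ and $\sigma_i=n_i/(\kappa\phi_i)$. The first equation in (4) holds by construction. The second is equivalent to $R_i\phi_i=P_i\Phi_i$, which is $T\Phi=\Phi$. ∎

The mechanism is that the ratio of signal to background is free of $\sigma$, and a change of the pion spectrum cannot raise this ratio in all bins at once. Each polarity thus measures its appearance probability absolutely. CPV is established when no CP conserving hypothesis gives $\lambda=\bar\lambda=1$.

To see what is measured, form the matrix $Q_{ij}=K_{ij}\Phi_j/\phi_i$ from the true flux. Its rows sum to one. Let $W$ be its stationary distribution, so that $WQ=W$ and $\sum_iW_i=1$.

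Suppose that statistical fluctuations or a wrong hypothesis multiply $R_i/P_i$ by $e^{\eta_i}$. Then $T$ is similar, through $\mathrm{diag}(\Phi)$, to $\mathrm{diag}(e^{\eta})Q$. The row-sum bounds on the spectral radius and first-order perturbation theory give

$$
\min_i\eta_i\le\ln\lambda\le\max_i\eta_i,\qquad
\ln\lambda=\sum_iW_i\eta_i+O(\eta^2). \tag{6}
$$

Let $\beta_i=P_i^{ee}/R_i$ be the background-to-signal ratio. For perfect energy resolution, Poisson errors give $\ln\lambda$ the variance

$$
V=\sum_iW_i^2(1+\beta_i)^2\Big(\frac1{N_i}+\frac1{n_i}\Big). \tag{7}
$$

By Theorem 1, Eq. (5) is the only constraint on the electron spectra. In the Gaussian limit the $\chi^2$, minimised over all fluxes and cross sections, is therefore

$$
\Delta\chi^2=\frac{(\ln\lambda)^2}{V}+\frac{(\ln\bar\lambda)^2}{\bar V}. \tag{8}
$$

It grows linearly with exposure. Flux spectra and cross sections produce no systematic floor.

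### 2.3 A benchmark

The following four-bin model can be checked by hand. It illustrates the statistical cost and is not a simulation of a real beam.

I take $L=130$ km, $D=40$ m and $\sigma\propto E^{3/2}$. There are 2400 signal events per polarity, about the SPL rate of Ref. [3] scaled to $\sin^22\theta_{13}=0.085$. A 1 kt detector at 500 m, with a 440 kt far detector, gives $\kappa=154$.

The vacuum probabilities are $P=P_0(1\mp A\sin\delta_{\rm CP})$, where

$$
P_0=a^2+b^2,\qquad A=\frac{2ab\sin\Delta}{P_0},\qquad a=0.206\sin\Delta,\qquad b=0.0193\,\Delta,
$$

and $\Delta=0.412\ {\rm GeV}/E$. Also $P^{ee}=1-0.085\sin^2\Delta$. I work to first order in $A$. The $\cos\delta_{\rm CP}$ term and shifts of $\theta_{13}$ and $\theta_{23}$ are common to both polarities and do not affect the asymmetry at this order.

The bin energies are in the ratio 4/3. Evaluating Eqs. (1) and (3) at the bin centres gives $K_{ij}=\epsilon_jG_{i-j}$, with

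$$
G_{-3},\dots,G_2=0.024,\ 0.052,\ 0.105,\ 0.192,\ 0.275,\ 0.187 ,
$$

and the $\pi\to e\nu$ line supplies $K_{41}$.

| $E$ [MeV] | 225 | 300 | 400 | 533 |
|---|---|---|---|---|
| $\Phi$ (relative) | 5 | 6 | 4 | 2 |
| $10^3\epsilon$ | 9.81 | 7.04 | 5.09 | 3.71 |
| Far signal $S$ | 472 | 885 | 691 | 352 |
| $\beta$ | 0.068 | 0.089 | 0.189 | 0.356 |
| Near events $n$ | 5350 | 13200 | 21400 | 20100 |
| $A$ | 0.332 | 0.253 | 0.190 | 0.143 |
| $W$ | 0.570 | 0.325 | 0.088 | 0.016 |

*Table 1. The benchmark, per polarity.*

From Tab. 1 one finds $V=9.6\times10^{-4}$ and $\sum_i W_iA_i=0.291$. Equation (8) then gives $\Delta\chi^2=176\sin^2\delta_{\rm CP}$.

For comparison, grant a conventional analysis exactly known shapes and backgrounds, and only a signal normalisation error $\varsigma$ per polarity. Minimising over the two normalisations gives

$$
\Delta\chi^2=2\Big(I_2-\frac{I_1^2}{I_0+\varsigma^{-2}}\Big)\sin^2\delta_{\rm CP},\qquad
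I_m=\sum_i\frac{S_iA_i^m}{1+\beta_i},
$$

with $(I_0,I_1,I_2)=(2096,\,500,\,127)$.

| Input on flux and cross section | $\sqrt{\Delta\chi^2}$ at maximal CPV |
|---|---|
| Exactly known | 15.9 |
| $\varsigma=2\%$ (best case of Ref. [2]; $\nu$SCOPE precision [5]) | 12.1 |
| $\varsigma=5\%$ | 7.3 |
| $\varsigma=10\%$ | 5.1 |
| None, far detector alone | 0 |
| **None, sum rule** | **13.3** |

*Table 2. CPV significance in the benchmark.*

In this model the sum rule, with no input on spectra or cross sections, does better than a 2% external calibration.

The cost depends on the beam, because $W$ favours the lowest energies. Adding a bin at 169 MeV with $\Phi=3$ would put 40% of the weight where only 4% of the signal lies. The sum rule therefore works best with a cut on soft pions, somewhat below the oscillation maximum.

## 3. SENSITIVITY WITH A MOVABLE NEAR DETECTOR

An off-axis scan recovers the spectral information and removes the need to know the beam divergence.

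Let $F$ be the momentum distribution of the decaying pions. I assume only that it has compact support in $p_z>0$, with smallest momentum $p_0$. Put

$$
E_0=E_*\,\frac{p_0+\sqrt{p_0^2+m_\pi^2}}{m_\pi}.
$$

Every pion can emit a $\nu_\mu$ of any energy between $E_*$ and $E_0$. I require that muon events be observable in some energy interval $\mathcal W$ within this range. For a threshold of 150 MeV this means $p_0>340$ MeV.

I also take $q(p,w)$ to be known. This holds if the pions start from a given point in a tunnel of any shape. It also holds if they start anywhere on the entrance plane of a tunnel so wide that only the end wall matters.

**Theorem 2.** *The near $\nu_\mu$ rates $\sigma_\mu(E)\,\Phi(E,\hat k)$, for $E\in\mathcal W$ and all directions $\hat k$, determine $F$ up to normalisation, although $\sigma_\mu>0$ is unknown. Together with the electron events and $P^{ee}$, they determine $P(E)$ throughout the beam spectrum.*

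For known $\sigma_\mu$ and all energies, this would be the inversion of the horospherical transform [12]. The proof below needs only a window of energies and allows the unknown factor. Its first step is the familiar flatness of two-body decay spectra (see, e.g., Ref. [13]).

*Proof.* Write $p=|\vec p\,|$ and $x=m_\pi E_*/E$. For $E\in\mathcal W$ a pion emits $m_\pi/(2E_*p)$ neutrinos per unit energy. They lie uniformly on a cone around $\vec p$ with $\cos\psi=(E_\pi-x)/p$.

For a transverse unit vector $\vec e$, the function $(\hat k_z+i\hat k\cdot\vec e\,)^l$ is a spherical harmonic of degree $l$. Its average over the cone is its value on the axis times the Legendre polynomial $L_l(\cos\psi)$. Hence

$$
M_l(E)\equiv\int d\Omega\,(\hat k_z+i\hat k\cdot\vec e\,)^l\,\Phi(E,\hat k)
=\frac{m_\pi}{2E_*}\int\frac{dF}{p}\;\zeta^l\,p^lL_l\Big(\frac{E_\pi-x}{p}\Big), \tag{9}
$$

where $\zeta=(p_z+i\vec p\cdot\vec e\,)/p^2$.

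*Step 1.* Let $(F,\sigma_\mu)$ and $(F',\sigma'_\mu)$ give the same rates. Since $M_0$ is positive and independent of $E$, the ratio $\sigma'_\mu/\sigma_\mu$ is constant on $\mathcal W$. Rescale so that it equals one. Then the right side of Eq. (9) vanishes on $\mathcal W$ when $F$ is replaced by the signed measure $H=F-F'$.

*Step 2.* Because $p^2=E_\pi^2-m_\pi^2$, the expression $p^lL_l((E_\pi-x)/p)$ is a polynomial in $x$ and $E_\pi$. Its part of highest total degree is $E_\pi^lL_l(1-x/E_\pi)$. The derivatives of $L_l$ at 1 are non-zero up to order $l$, so the coefficient of $x^{l-j}$ has degree exactly $j$ in $E_\pi$. A polynomial in $x$ which vanishes on an interval has zero coefficients. Induction on $j$ gives

$$
\int\frac{dH}{p}\,\zeta^l E_\pi^j=0\qquad\text{for } 0\le j\le l. \tag{10}
$$

*Step 3.* On the support of $H$ we have ${\rm Re}\,\zeta>0$. By compactness, $\zeta$ lies in a closed disc which excludes the origin. On this disc $1/\zeta$ is a uniform limit of polynomials. For $l<j$, therefore, $\zeta^l=\zeta^j\zeta^{l-j}$ is a uniform limit of combinations of powers $\zeta^m$ with $m\ge j$. So Eq. (10) holds for all $l,j\ge0$.

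*Step 4.* As $\vec e$ rotates, the Fourier components of $\zeta^l$ are non-zero multiples of $p^{-l}Y_{lm}(\hat p)$, for all $|m|\le l$. Polynomials in $E_\pi$ are dense among the continuous functions on a compact range of $p$. Thus $H$ annihilates every product of a spherical harmonic and a continuous radial function. Such products span a dense set, so $H=0$.

Finally, both $\Phi$ and $\phi$ along $z$ are known linear functionals of $F$, by Sec. 2.1. Their ratio is therefore fixed, and $P=R\,\phi/\Phi$. ∎

**Corollary.** *Let $F$ and the cross sections vary in linear families of any finite dimension, under the assumptions above. For sufficiently fine near detector bins there is a constant $C$, independent of $\kappa$ and of the tested hypothesis, such that in the linearised Gaussian approximation*

$$
\Delta\chi^2\ \ge\ \frac{\Delta\chi^2_{\rm stat}}{1+C^2/\kappa}. \tag{11}
$$

*Here $\Delta\chi^2_{\rm stat}$ is the far detector appearance result with flux and cross sections exactly known.*

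*Proof.* Let $v$ be a variation of the flux and cross section parameters. In units of the statistical errors, let it shift the far electron spectrum by $J_Fv$ and the near spectra by $\sqrt\kappa\,J_Nv$.

Suppose the unbinned near spectra do not change. The $l=0$ case of Eq. (9) gives $\delta\sigma_\mu=-\alpha\sigma_\mu$ on $\mathcal W$, for some constant $\alpha$. Steps 2–4, applied to $H=\delta F-\alpha F$, give $\delta F=\alpha F$. The near electron spectrum then forces $\delta\sigma=-\alpha\sigma$, so the far spectrum is unchanged.

In finite dimension, finitely many bins detect every variation which the unbinned spectra detect. Hence $\ker J_N\subset\ker J_F$, and $\|J_Fv\|\le C\|J_Nv\|$ for some $C$. If the tested hypothesis shifts the far spectrum by $g$, then

$$
\Delta\chi^2=\min_v\big(\|g+J_Fv\|^2+\kappa\|J_Nv\|^2\big)
\ge\min_u\Big(\|g+u\|^2+\frac{\kappa}{C^2}\|u\|^2\Big)=\frac{\|g\|^2}{1+C^2/\kappa},
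$$

and $\|g\|^2=\Delta\chi^2_{\rm stat}$. ∎

The bound survives minimisation over the oscillation parameters. With growing near exposure, the CPV sensitivity therefore converges to the statistics-only one. The constant $C$ depends on the beam and on the families, and I have not evaluated it.

## 4. COMMENTS ON REMAINING SYSTEMATICS AND DEGENERACIES

Theorem 1 needs $K$, and so depends on the transverse beam optics. The spectral radius is monotone in the matrix entries, so a relative error on $K$ changes $\lambda$ by no more than that relative amount.

The effect of divergence can be bounded explicitly for a wide tunnel and $\gamma\gg1$. Fix $E'$, and put $\xi=p_T/m_\pi$, $t=1+r-w$ and $h^2=(1-w)(w-r)=tw-r$. For muon azimuth $\varphi$,

$$
p_\mu^+\propto t+2\xi h\cos\varphi+w\xi^2 .
$$

The decay probability is proportional to $1/p_\mu^+$, whose azimuthal average is proportional to

$$
\big[t^2+2\xi^2(r-h^2)+w^2\xi^4\big]^{-1/2}.
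$$

Since $h^2<r$, this lies between $1/(t+w\xi^2)$ and $1/t$. In addition, the argument of $f$ in Eq. (3) is divided by $1+\xi^2$. The function $f$ is positive, increasing and concave, so it falls by at most the same factor. Using $w/t\le1/r$,

$$
1-2.75\,\langle\xi^2\rangle_j\ \le\ \frac{K_{ij}}{K_{ij}^{\rm parallel}}\ \le\ 1 .
$$

For an rms transverse momentum of 15 MeV the entire correction is at most 3.2%. It can be computed from the optics, and only its error matters.

The other idealisations of Sec. 1 must be controlled experimentally. By Eq. (6), an unsubtracted contamination making up a small fraction $c_i$ of the near electron sample lowers $\ln\lambda$ by about $\sum_iW_ic_i$. In the benchmark, the sum rule stays ahead of a 2% calibration as long as all residual errors on $\lambda$ total less than 1.4% per polarity.

Finite energy resolution leaves both theorems intact if the migration is known, but increases the statistical errors. An unknown migration is not covered. Neither is the kaon component of the T2HK beam, so the results apply most directly to low-energy beams such as the SPL. A forecast for a specific facility requires a full simulation.

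With a fixed near detector there is one constraint per polarity, so the eight-fold degeneracy of a counting experiment [14] is present. Matter effects enter only through the tested probabilities, and the sum rule must be checked for each mass ordering. Table 2 neglects them and so presumes that the ordering is known. With a movable near detector the full spectrum is available. The spectral resolution of the intrinsic degeneracy found in Refs. [2,3] then carries over, with the assumed flux and cross section errors replaced by the statistical errors of the near detector.
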